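# The critical path-loss exponent for the transport capacity of wireless networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Kumar asked for which path-loss exponents α the transport capacity of a wireless network is at most a constant times its total power, when arbitrary cooperation is allowed. For arbitrary channel phases they left open 3 ≤ α ≤ 5 in the plane and 2 ≤ α ≤ 3 on the line. We prove that the bound holds in the plane if and only if α > 4, and on the line if and only if α ≥ 3. We find the exact growth exponent below the threshold in every dimension. We also show that planar transport capacity can be superlinear in the number of nodes for every 2 < α < 4, even with line-of-sight phases at a fixed wavelength. The main converse applies the dominant-interferer decomposition of Weber, Andrews and Jindal to a randomly thinned cut.

## 1. The problem and the results

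A network consists of $n$ nodes in $\mathbb R^d$ with pairwise distances $\rho_{ij}\ge1$. In each time slot, node $j$ receives
$$Y_j=\sum_{i\ne j}h_{ji}X_i+Z_j,\qquad |h_{ji}|=\rho_{ij}^{-\alpha/2}.$$
The noises are independent $\mathcal{CN}(0,1)$. The matrix $H=(h_{ji})$, with $h_{jj}=0$, is fixed and known to all nodes. Each node may transmit any causal function of its messages and observations.

The *transport capacity* $C_T$ is the supremum of $\sum R_{ij}\rho_{ij}$ over achievable unicast rates, measured in nats. Let $P$ be the total average power. The question of [2, 3] is when
$$C_T\le c(\alpha,d)\,P\quad\text{for every network.}\tag{1}$$
Inequality (1) says that every bit-meter has a positive energy cost. With unit power per node it gives $C_T=O(n)$, which multihop routing attains on a grid.

### Previous results

Xie and Kumar [2] proved (1) in the plane for $\alpha>6$. (Their parameter is $\delta=\alpha/2$.) They showed that it fails for $\alpha<3$ in the plane and for $\alpha<2$ on the line. As summarized in [6], order-optimality of multihop was then extended to $\alpha>5$ in [4] and to $\alpha>9/2$ in [5].

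In [3], Xie and Kumar proved (1) for arbitrary phases when $\alpha>5$ in the plane and $\alpha>3$ on the line. For independent uniform phases they proved it in expectation when $\alpha>4$ and $\alpha>5/2$, respectively. They stated the remaining transition regime as open.

For random phases and random traffic in a square, Özgür, Lévêque and Tse [6] later located the throughput transition at $\alpha=3$, up to factors $n^{o(1)}$; see also [7]. I know of no earlier determination of the threshold for arbitrary phases.

### New results

**Theorem 1.** For arbitrary phases, (1) holds in the plane if and only if $\alpha>4$. It holds on the line if and only if $\alpha\ge3$.

For $d=1,2$ the case $\alpha\le d$ is covered by [2], so from now on we assume $\alpha>d$. Let $\Gamma(D)$ be the supremum of $C_T/P$ over all powers and all networks of diameter at most $D$. Put
$$b=\alpha-d,\qquad \gamma=\begin{cases}b^2/\alpha,&\alpha\le2d,\\ b/2,&\alpha\ge 2d.\end{cases}$$
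Implied constants depend only on $\alpha$, $d$ and other parameters declared fixed.

**Theorem 2.** As $D\to\infty$:

- (a) If $\gamma>1$, then $\Gamma(D)=O(1)$.
- (b) If $\gamma<1$, then $\Gamma(D)=D^{1-\gamma+o(1)}$. If also $\alpha<2d$, then $\Gamma(D)\asymp D^{1-\gamma}$.
- (c) If $d=2$ and $\alpha=4$, then $(\log D)^{1/3}\lesssim\Gamma(D)\lesssim(\log D)^3$.

In the plane, therefore, $\Gamma(D)\asymp D^{(\alpha-1)(4-\alpha)/\alpha}$ for $2<\alpha<4$. In three dimensions the critical exponent is $(7+\sqrt{13})/2$.

**Theorem 3.** Give every node unit power.

- (a) Fix $2<\alpha<4$ and $\omega>0$, and let $h_{ji}=e^{\mathrm i\omega\rho_{ij}}\rho_{ij}^{-\alpha/2}$. There are $n$-node subsets of $\mathbb Z^2$ with
$$C_T\ge n^{1+\frac{4-\alpha}{3\alpha-2}-o(1)}.$$
- (b) For $1<\alpha<3$, there are $n$-node networks on the line, with suitable phases, for which $C_T\gtrsim n^{(5-\alpha)/2}/\log n$.

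So 4 and 3 are also the critical exponents for linear scaling.

**Theorem 4.** Let the phases be independent and uniform, and let node $i$ have a power budget $P_i$ that does not depend on them. If $\alpha>d+1$, then $\mathbb E\,C_T\lesssim\sum_iP_i$. For $d=1,2$, this fails when $d<\alpha<d+1$.

The new part of Theorem 4 is the upper bound, which holds for every placement and loses only a constant.

### The idea

Weber, Andrews and Jindal [1] analyze a randomly thinned field of transmitters by splitting it in two. *Dominant* interferers are treated directly, and the rest are controlled through their mean and variance.

We apply the thinning to the cut. A random sample of the nodes behind a hyperplane is moved to the receiving side. The sample gives an unbiased estimate of the non-dominant field. The mean, which carries the long-range beamforming gain, then cancels, and only the variance crosses the cut. The underlying trade-off between coherence and predictability was used by Niesen and Diggavi [8] for the diamond network.

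## 2. Two standard tools

Write $R(T)=\sum_{i\notin T,\,j\in T}R_{ij}$.

**Lemma 5.** For every achievable rate vector there is a random vector $X$ that meets the power constraints and has the following property. For every node set $T$ and all linear functions $f_j$,
$$R(T)\le\sum_{j\in T}\mathbb E\,|(HX)_j-f_j(X_T)|^2 .$$

*Proof.* By the cut-set argument [13, §15.10], $R(T)$ is at most the time average of $I(X_{T^c};Y_T\mid X_T)$, plus $o(1)$. In each slot this mutual information is at most
$$\sum_{j\in T}\big[h(Y_j-f_j(X_T))-h(Z_j)\big]\le\sum_{j\in T}\log\big(1+\mathbb E|(HX)_j-f_j(X_T)|^2\big),$$
where $h(\cdot)$ is differential entropy. Use $\log(1+x)\le x$. The resulting bound depends only on the time-averaged second-moment matrix of the inputs. Take a limit point of these matrices along the code sequence, and let $X$ be Gaussian with that covariance. ∎

**Lemma 6.** Let the nodes lie in $\mathbb Z^d$ and have unit power, and let $W\ge1$. Consider a protocol run in independent rounds. Suppose each round uses $O(1)$ wireless slots, with expected energy at most $W$ per node. Suppose it also uses noiseless pipes between lattice neighbours, each carrying at most $W$ bits per round, averaged over a fixed periodic schedule. Then the protocol can be run at $\Omega(1/W)$ rounds per slot, with vanishing probability of a pipe error.

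*Proof.* Serve the $2d$ lattice directions in turn, using independent Gaussian codebooks on all links. The interference power is at most $\sum_{v\in\mathbb Z^d\setminus0}|v|^{-\alpha}<\infty$. Treating it as noise gives every link a constant rate. Group the rounds into long batches and pipeline the finitely many steps of the protocol. Allotting $O(W)$ slots per round covers both the pipes and the energy. ∎

## 3. The converse

### 3.1 Randomly thinned cuts

**Proposition 7.** Every network of diameter at most $D$ satisfies
$$C_T\lesssim P\int_0^D(1+u)^{-\gamma}\Lambda(u)\,du,$$
where $\Lambda(u)=\log^2(2+u)$ if $\alpha=2d$, and $\Lambda=1$ otherwise.

This gives all the upper bounds in Theorem 2.

*Proof.* Call the integral $I$. Define
$$a=b-\gamma>0,\qquad q(u)=(1+u)^{-a},\qquad r(u)=q(u)^{-1/d}.$$
A ball of radius $t\ge1$ contains $O(t^d)$ nodes. Summing over dyadic shells gives, for every node $i$ and every $u\ge0$,
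$$\sum_{j:\,\rho_{ij}>r(u)}\rho_{ij}^{-\alpha}\lesssim r(u)^{-b}\le(1+u)^{-\gamma},\qquad \sum_{j\ne i}\rho_{ij}^{1+a-\alpha}\lesssim I.\tag{2}$$
Let $A(t)=\max_i\sum_{j:\,0<\rho_{ij}\le t}\rho_{ij}^{-\alpha/2}$. Then $A(t)^2$ is $O(t^{2d-\alpha})$, $O(\log^2 2t)$ or $O(1)$, according as $\alpha<2d$, $\alpha=2d$ or $\alpha>2d$. Hence
$$q(u)A(r(u))^2\lesssim(1+u)^{-\gamma}\Lambda(u).\tag{3}$$
In (2) and (3) we used $ab/d=\gamma$ for $\alpha\le2d$, and $a=\gamma$, $b\ge d$ for $\alpha\ge2d$.

*The cut.* Fix one of the $2d$ signed coordinate directions, and let $z_i$ be the coordinate of node $i$. For $s\in[\min z_i,\max z_i]$, put $u_i=(s-z_i)_+$ and $q_i=q(u_i)$. Let $\xi_i$ be independent Bernoulli($q_i$) variables, independent of $X$, and let $T_s=\{i:\xi_i=1\}$. This set contains every node with $z_i\ge s$.

For each pair $(i,j)$, some direction has $\Delta=z_j-z_i\ge\rho_{ij}/\sqrt d\ge1/\sqrt d$. In that direction,
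$$\int\Pr(i\notin T_s,\ j\in T_s)\,ds\ge\int_0^\Delta(1-q(u))\,du\gtrsim\rho_{ij}.$$
So it suffices to prove $\int\mathbb E R(T_s)\,ds\lesssim PI$ in each direction. Write $P_i=\mathbb E|X_i|^2$.

*The decomposition.* Call $i$ *dominant* for $j$ if $u_j>0$ and $\rho_{ij}\le r(u_j)$. Apply Lemma 5 with
$$f_j=\sum_{i\text{ dominant}}h_{ji}\xi_iX_i+\sum_{i\text{ non-dominant}}h_{ji}\frac{\xi_i}{q_i}X_i .$$
For each realization of the cut, this is a linear function of $X_{T_s}$. The residual $(HX)_j-f_j$ equals $D_j+N_j$, where
$$D_j=\sum_{i\text{ dominant}}h_{ji}(1-\xi_i)X_i,\qquad N_j=\sum_{i\text{ non-dominant}}h_{ji}\Big(1-\frac{\xi_i}{q_i}\Big)X_i .$$
Neither depends on $\xi_j$. Thus
$$\mathbb ER(T_s)\le2\sum_jq_j\big(\mathbb E|D_j|^2+\mathbb E|N_j|^2\big).$$

*Dominant part.* By Cauchy–Schwarz,
$$\mathbb E|D_j|^2\le A(r(u_j))\sum_{i\text{ dominant}}|h_{ji}|P_i.$$
For each $j$, integrate in the variable $u=u_j\in(0,D]$. Then sum over $j$ and use (3):
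$$\int\sum_jq_j\mathbb E|D_j|^2\,ds\le\sum_iP_i\int_0^Dq(u)A(r(u))^2\,du\lesssim PI.$$

*Non-dominant part.* The variables $1-\xi_i/q_i$ are independent and centred. So, however the inputs are correlated,
$$\mathbb E|N_j|^2=\sum_{i\text{ non-dominant}}\rho_{ij}^{-\alpha}(q_i^{-1}-1)P_i .$$
We bound the coefficient of $P_i$ in $\int\sum_jq_j\mathbb E|N_j|^2ds$ in two ranges, using $u_i\le u_j+\rho_{ij}$.

- Suppose $u_j\le\rho_{ij}$. The integrand vanishes unless $0<u_i\le2\rho_{ij}$. The contribution is at most $\sum_j\rho_{ij}^{-\alpha}\cdot2\rho_{ij}(1+2\rho_{ij})^a$, which is $O(I)$ by (2).
- Suppose $u_j>\rho_{ij}$. Then $q_j/q_i\le2^a$, and non-dominance forces $\rho_{ij}>r(u_j)$. The contribution is at most $2^a\int_0^D\sum_{j:\rho_{ij}>r(u)}\rho_{ij}^{-\alpha}\,du$, which is again $O(I)$ by (2). ∎

### 3.2 The endpoint on the line

**Proposition 8.** If $d=1$ and $\alpha\ge3$, then $C_T\le2\pi^2P$.

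*Proof.* Let the positions be $z_1<\dots<z_n$. Apply Gram–Schmidt to $X_n,X_{n-1},\dots,X_1$. This gives $X_i=\sum_{m\ge i}B_{im}\zeta_m$, where the nonzero $\zeta_m$ are orthonormal and $B_{im}=0$ if $\zeta_m=0$. Thus $\sum_{i,m}|B_{im}|^2\le P$.

For $T=\{k+1,\dots,n\}$, the best linear predictor of $(HX)_j$ from $X_T$ has mean square error $\sum_{m\le k}|(HB)_{jm}|^2$. Multiply Lemma 5 by $z_{k+1}-z_k$ and sum over $k$:
$$\sum_{i<j}R_{ij}\rho_{ij}\le\sum_m\sum_{j>m}\Big|\sum_{i\le m}(z_j-z_m)^{1/2}h_{ji}B_{im}\Big|^2 .$$
For $i\le m<j$ we have
$$(z_j-z_m)^{1/2}|h_{ji}|\le\frac1{z_j-z_i}\le\frac1{j-i}.$$
The Hilbert matrix has norm $\pi$, so the $m$-th term is at most $\pi^2\sum_i|B_{im}|^2$. Sum over $m$, and treat leftward traffic in the same way. ∎

## 4. Matching constructions

We combine beamforming within blocks and spatial multiplexing between blocks. Multistage coherent relaying appears in [2, 9], and the use of a second hop to invert the first appears in [10].

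Write $\|\cdot\|_2$ for the $L^2$ norm of a random variable and $|\cdot|$ for the Euclidean norm of a vector.

### 4.1 Blocks

A *block of size $r$* is a set of lattice nodes of diameter $O(r)$ whose mutual gains are positive reals. It contains a *leader* and an *array* $Q$ of $M=r^d$ nodes. It has *cost* $E$ if it can perform each of the following operations with expected energy $O(E)$ while all other nodes are silent.

- **Spread.** The leader holds $U$ with $\|U\|_2\lesssim1$. Each $i\in Q$ ends with $U+N_i$, where $\|N_i\|_2\lesssim1$.
- **Collect.** Each $j\in Q$ holds $V_j=V_j'+V_j''$. Here $\|V_j'\|_2\lesssim1/M$, and the $V_j''$ are independent and centred with variance $O(1/M)$. The leader ends with $\sum_jV_j+N$, where $\|N\|_2\lesssim1$.

The errors $N_i$ and $N$ must be linear combinations of the receiver noises during the operation.

**Lemma 9.** For $r$ a large power of two, there is a block of cost $r^b$. If $d=2$ and $\alpha=4$, there is one of cost $r^2/(\log r)^{2/3}$.

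*Proof.* For subsets $A,B$ of the block and $j\in B$, put $s_j=\sum_{i\in A}h_{ji}$ and $p_{ji}=h_{ji}/s_j$. Thus $\sum_{i\in A}p_{ji}=1$. We use two kinds of step.

- In a *forward step* $A\to B$ with amplitude $\beta$, node $i$ sends $\beta W_i$, where $W_i$ is its current value. After rescaling, node $j$ holds $\sum_ip_{ji}W_i+Z_j/(\beta s_j)$.
- In a *backward step* $B\to A$ with noise level $\varepsilon$, node $j$ sends $V_j/(\varepsilon s_j)$. After rescaling, node $i$ holds $\sum_jp_{ji}V_j+\varepsilon Z_i$. The sum of the values is preserved, apart from the new noise.

Let $r=2^t$, and let $Q_k=3\cdot2^ke_1+\{0,\dots,2^k-1\}^d$ for $0\le k\le t$. The leader is $Q_0$ and the array is $Q_t$. Between $A=Q_k$ and $B=Q_{k+1}$ all distances are $\asymp2^k$. Hence
$$s_j\asymp2^{k(d-\alpha/2)},\qquad p_{ji}\lesssim2^{-kd}.$$

To spread, use forward steps $Q_k\to Q_{k+1}$ with $\beta_k=(t-k)2^{k(\alpha/2-d)}$. Convex combinations do not increase the largest error variance, and step $k$ adds $O((t-k)^{-2})$ to it. So all errors have variance $O(1)$. The energy is
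$$O\Big(\sum_{k<t}(t-k)^22^{kb}\Big)=O(r^b).$$

To collect, use backward steps $Q_{k+1}\to Q_k$ with $\varepsilon_k^2=2^{-kd}(t-k)^{-2}$. The variances of all the added noises sum to $O(1)$. A value on $Q_k$, for $k<t$, is its fresh noise plus a combination of the original $V_j$ and the earlier noises. The coefficients of this combination are $O(2^{-kd})$. Since $\sum_j\|V_j'\|_2$ and $\sum_j\operatorname{Var}V_j''$ are $O(1)$, the combination has $L^2$ norm $O(2^{-kd})$. The vector of values therefore has $\mathbb E|V|^2\lesssim1$ at every stage. Step $k$ costs
$$O\big(\varepsilon_k^{-2}2^{k(\alpha-2d)}\big)=O\big((t-k)^22^{kb}\big),$$
and the total is again $O(r^b)$.

*The case $d=2$, $\alpha=4$.* Let $\kappa$ be a power of two with $\kappa^3\asymp\log r$. Take the block just built with size $r/\kappa$ and array $Q'$. Its cost is $r^2/\kappa^2$. Add an $r\times r$ square $Q$ at distance $\asymp r$, and make it the new array.

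For $(A,B)=(Q',Q)$ we have $s_j\asymp\kappa^{-2}$ and $p_{ji}\lesssim\kappa^2/r^2$. For $A=B=Q$ we have
$$s_j\asymp\log r\asymp\kappa^3,\qquad \sum_ip_{ji}^2\lesssim\kappa^{-6},\qquad\sum_jp_{ji}\lesssim1 .$$

To spread, first spread to $Q'$. Next step forward $Q'\to Q$ with $\beta=1$. This costs $O(r^2/\kappa^2)$ and adds independent errors of variance $O(\kappa^4)$. Then step forward $Q\to Q$ with $\beta=\kappa^{-3}$, at cost $O(r^2\kappa^4\kappa^{-6})$. This averages those errors down to variance $O(\kappa^{-2})$ and adds noise of variance $O(1)$.

To collect, step backward $Q\to Q$ with $\varepsilon=1/(r\kappa^2)$, at cost $O(r^2\kappa^4\kappa^{-6})$. The new vector satisfies
$$\mathbb E|V|^2\lesssim r^{-2}+\kappa^{-6}+\kappa^{-4}\lesssim\kappa^{-4},$$
where the three terms come from $V'$, $V''$ and the new noise. Next step backward $Q\to Q'$ with $\varepsilon=\kappa/r$, at cost $O(\kappa^{-4}\cdot r^2\kappa^{-2}\cdot\kappa^4)$. The two steps add total noise variance $O(1)$. Each value on $Q'$ is now fresh noise of variance $1/|Q'|$ plus a term of $L^2$ norm $O(1/|Q'|)$. So the smaller block can finish collecting. ∎

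### 4.2 Two long hops

Let $L\gg r$. Take three clusters in a row, each of diameter $O(L)$, with all distances between clusters $\asymp L$. Each cluster consists of $K\asymp(L/r)^d$ disjoint blocks of cost $E$. Let $F$ be the $K\times K$ Fourier matrix with unimodular entries, so $F^*F=KI$.

Let $Q^\mu$ be an array in the first cluster and $\tilde Q^\nu$ an array in the second. Choose the phases so that
$$\sum_{j\in\tilde Q^\nu}h_{ji}=gF_{\nu\mu}\quad\text{for every }i\in Q^\mu,\qquad g=cML^{-\alpha/2},\tag{4}$$
where $c$ is a small constant. This is possible for large $M$. Indeed, if no one of several prescribed moduli exceeds the sum of the others, then the sums of complex numbers with those moduli fill a disc. The radius of the disc is the sum of the moduli. Different constraints in (4) involve disjoint sets of gains.

Suppose leader $\mu$ holds $U_\mu$, where $U$ is centred and its covariance matrix has norm $O(1)$. A *hop* has three stages.

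1. The blocks of the first cluster spread, one at a time.
2. All array nodes simultaneously send $\beta(U_\mu+N_i)$, with $\beta=1/(g\sqrt{MK})$.
3. The blocks of the second cluster collect $V_j=Y_j/\sqrt M$, one at a time.

We check the hypothesis for collecting. Take $V_j''=Z_j/\sqrt M$. In the remainder $V_j'$, the coefficients from any one transmitting block have total modulus
$$O(\beta\sqrt ML^{-\alpha/2})=O\big(1/(M\sqrt K)\big).$$
The covariance of $U$ is bounded, and the errors of different blocks are independent. Hence $\|V_j'\|_2\lesssim1/M$.

By (4), the receiving leaders obtain the vector
$$K^{-1/2}F(U+\bar N)+N'.$$
Here $\bar N_\mu$ is the average of $N_i$ over $Q^\mu$. Each of $\bar N$ and $N'$ has independent Gaussian coordinates of variance $O(1)$, and both are independent of $U$. The output therefore again has bounded covariance. The energy per block is
$$O(E+M\beta^2)=O(E+L^b/r^d).\tag{5}$$

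Start with independent $\mathcal{CN}(0,1)$ symbols $U_\mu$. Hop to the second cluster, and then to the third with $F^*$ in place of $F$. Leader $\mu$ of the third cluster obtains $U_\mu$ plus independent Gaussian noise of variance $O(1)$. Coding over many rounds gives each of the $K$ pairs $\Omega(1)$ nats per round, over distance $\asymp L$. Taking $L\asymp D$,
$$\Gamma(D)\gtrsim\frac{L}{E+L^b/r^d}.\tag{6}$$

For $\alpha<2d$, take $E=r^b$ and $r\asymp L^{b/\alpha}$. Both terms in the denominator are $\asymp L^{b^2/\alpha}$, so $\Gamma(D)\gtrsim D^{1-\gamma}$.

For $d=2$ and $\alpha=4$, take $E=r^2/\kappa^2$ and $L\asymp r^2/\kappa$. Both terms are $\asymp L/\kappa$, so $\Gamma(D)\gtrsim\kappa\asymp(\log D)^{1/3}$.

### 4.3 The line

The only remaining case of Theorem 2(b) is $d=1$ with $2\le\alpha<3$. We treat all $1<\alpha<3$.

Use the construction of §4.2, but let each block and its array be $r\asymp L^{(\alpha-1)/2}$ consecutive integers. Then $n\asymp L$ and $\beta^2\asymp L^{\alpha-1}/r^2\asymp1$. Spread by passing $U_\mu$ along the block, and collect by passing a running sum. If these transfers were exact, the analysis of §4.2 would apply unchanged.

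Make the transfers over the pipes of Lemma 6. Before a number is sent, project it onto the disc of radius $L$ and round it to precision $L^{-C}$. Each pipe then carries $O(\log L)$ bits per round.

The exact values are Gaussian with variance $O(1)$, so projecting them changes them in $L^2$ by less than any power of $1/L$. Projection is 1-Lipschitz, so errors only add along a block. The two hops amplify errors by at most a fixed power of $L$. For a large constant $C$, each final output is therefore within $o(1)$ of its exact value in $L^2$.

The correlation $\varrho$ of this output with the Gaussian symbol $U_\mu$ is thus bounded away from zero. With independent codebooks, and interference treated as noise, each pair achieves at least $-\log(1-|\varrho|^2)=\Omega(1)$ nats per round. Lemma 6 gives, at unit power per node,
$$C_T\gtrsim KL/\log L\asymp n^{(5-\alpha)/2}/\log n .$$
This proves Theorem 3(b). Dividing by $P=n$ gives $\Gamma(D)\gtrsim D^{(3-\alpha)/2}/\log D$, which completes Theorem 2. Theorem 1 follows from Theorem 2 and Proposition 8. ∎

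## 5. Line-of-sight phases: proof of Theorem 3(a)

Choose powers of two $L$ and $\ell\asymp L^{(\alpha+1)/5}$, and put
$$\theta_0=\ell/L,\qquad m=\ell^2/L,\qquad N=m\ell .$$
Since $2<\alpha<4$, both $m$ and $1/\theta_0$ grow as positive powers of $L$. The network consists of the two arrays
$$A=\{0,\dots,m-1\}\times\{0,\dots,\ell-1\},\qquad B=A+(L,0).$$
The channel from $A$ to $B$ is $G_{qp}=g(q-p)$, where $g(v)=e^{\mathrm i\omega|v|}|v|^{-\alpha/2}$. Fix a small $\eta>0$.

The count $\ell^2/L$ of spatial modes is familiar; see [11]. We show that these modes can be used with full array gain and little local traffic. The compression is in the spirit of the fast multipole method [12].

**Lemma 10.** Fix $J>0$. Let $R$ be a subrectangle of $A$ or of $B$ with at most $s$ nodes on a side. The columns, or respectively rows, of $G$ indexed by $R$ are entrywise within $O(L^{-J})$ of a matrix of rank $O(L^\eta(1+s\theta_0))$.

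*Proof.* By symmetry take $R\subset A$. Let $e(\theta)=(\cos\theta,\sin\theta)$, and write $v=q-p=\rho\,e(\varphi)$. Then $\rho\asymp L$ and $|\varphi|\le2\theta_0$. Let $\chi$ be smooth, equal to 1 on $[-3,3]$, and supported in $[-4,4]$. Define
$$\Phi(v)=\int\chi(\theta/\theta_0)\,e^{\mathrm i\omega v\cdot e(\theta)}d\theta=\int\chi\Big(\frac{\varphi+t}{\theta_0}\Big)e^{\mathrm i\omega\rho\cos t}dt .$$

Replace the last cutoff by $\chi(4t)$. The difference of the two cutoffs is supported in $\theta_0\le|t|\le1$, and its $k$-th derivative is $O(\theta_0^{-k})$. Each integration by parts therefore gains a factor $O(1/(L\theta_0^2))=O(1/m)$. So the replacement changes $\Phi$ by $O(L^{-J})$.

The stationary phase expansion [15, Ch. VIII] now gives
$$\Phi(v)=e^{\mathrm i\omega\rho}\rho^{-1/2}\psi(1/\rho)+O(L^{-J})$$
for a fixed polynomial $\psi$ with $\psi(0)\neq0$. Hence
$$g=w\Phi+O(L^{-J}),\qquad w(v)=\rho^{(1-\alpha)/2}/\psi(1/\rho).$$

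The $k$-th derivatives of $w$ are $O(L^{-k})$, and $|v-(L,0)|\lesssim\theta_0L$. A Taylor polynomial of fixed degree therefore approximates $w$ within $O(L^{-J})$. Evaluated at $q-p$, it gives a matrix of bounded rank.

For $\Phi$, fix $p_0\in R$ and factor
$$e^{\mathrm i\omega v\cdot e(\theta)}=e^{\mathrm i\omega(q-p_0)\cdot e(\theta)}\,e^{-\mathrm i\omega(p-p_0)\cdot e(\theta)}.$$
The $k$-th $\theta$-derivative of the second factor is $O(s^k)$. Split $[-4\theta_0,4\theta_0]$ into $O(1+s\theta_0L^\eta)$ intervals of length at most $L^{-\eta}/s$. On each interval, a Taylor polynomial in $\theta$ of fixed degree approximates that factor within $O(L^{-J})$. After integration, each Taylor term is a function of $p$ times a function of $q$.

Finally, $w$ and $\Phi$ are bounded, and the rank of an entrywise product is at most the product of the ranks. ∎

**Lemma 11.** The matrix $G$ has $K\gtrsim m$ singular values at least $\sigma$, where $\sigma^2\asymp N^2L^{-\alpha-\eta}/m$.

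*Proof.* The submatrix joining a vertical line of $A$ to a vertical line of $B$ is Toeplitz. Its norm is at most
$$\sup_\xi\Big|\sum_{|y|<\ell}g(x,y)e^{\mathrm i\xi y}\Big|,$$
where $x\asymp L$ is the horizontal distance between the lines. The phase has second derivative $\asymp1/L$ in $y$.

Van der Corput's test [14, Thm 2.2] says that an exponential sum of length $O(\ell)$, whose phase has second derivative $\asymp\lambda$, is $O(\ell\lambda^{1/2}+\lambda^{-1/2})$. Here this is $O(L^{1/2})$. Partial summation then bounds the Toeplitz norm by $O(L^{(1-\alpha)/2})$. Since $G$ is an $m\times m$ array of such submatrices,
$$\|G\|^2\lesssim m^2L^{1-\alpha},\qquad \|G\|_F^2\asymp N^2L^{-\alpha}\gtrsim m\|G\|^2 .$$

Apply Lemma 10 with $R=A$ and $J=3$. For some $k_0\asymp mL^\eta$, the squared singular values after the first $k_0$ sum to at most $\|G\|_F^2/4$. Put $\sigma^2=\|G\|_F^2/(4k_0)$. Those of the first $k_0$ that are below $\sigma$ contribute at most another quarter. The singular values at least $\sigma$ thus carry half of $\|G\|_F^2$, so there are $\Omega(m)$ of them. ∎

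**The ideal round.** Let $Gv_k=\sigma_ku_k$, for $k\le K$, be the singular pairs from Lemma 11. To send independent uniform signs $\epsilon_k$, the array $A$ transmits
$$x=(\log L)\sum_k\epsilon_k\sigma_k^{-1}v_k .$$
The array $B$ receives $Y=Gx+Z$. From $G^*Y$ one computes
$$\sigma_k^{-1}v_k^*G^*Y=\epsilon_k\log L+u_k^*Z.$$
This recovers all $K$ signs with probability $1-o(1)$.

The expected energy of node $p$ satisfies
$$\frac{\mathbb E|x_p|^2}{\log^2L}=\sum_k\frac{|v_k(p)|^2}{\sigma_k^2}\le\frac{(G^*G)_{pp}}{\sigma^4}\lesssim\frac{m^2L^{\alpha+2\eta}}{N^3}=\frac{L^{\alpha+1+2\eta}}{\ell^5}\asymp L^{2\eta}.\tag{7}$$

**Distributing $x$ and computing $G^*Y$.** Bisect each array repeatedly, always halving a longer side, down to single nodes. This gives two trees of depth $O(\log L)$. Consider a rectangle $R$ in either tree, with longer side $s$ and shorter side $s'$. Either $s'=m$ or $s'\ge s/2$. Since $s\theta_0\le\min(m,s)$, we have $1+s\theta_0\lesssim s'$.

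Fix $C$ so large that $x=G^*u$ with $\|u\|_\infty\le L^C$, and that $\|Y\|_\infty\le L^C$ with probability $1-o(1)$. Consider the sets
$$\mathcal S_R=\{(G^*u)|_R:\|u\|_\infty\le L^C\}\quad(R\subset A),$$
$$\mathcal S_R=\{G_{R,A}^*\,y:\|y\|_\infty\le L^C\}\quad(R\subset B).$$
Let $\varepsilon=L^{-C'}$ for a fixed $C'$. By Lemma 10 with $J$ large, $\mathcal S_R$ lies within $\varepsilon/4$ of a polynomially bounded ball in a subspace of dimension $O(s'L^\eta)$. It therefore contains an $\varepsilon$-net whose points can be indexed by $O(s'L^\eta\log L)$ bits.

Give each rectangle a *hub*, which is one of its nodes. The source is the hub of $A$, and the destination is the hub of $B$.

- In $A$, the source starts with $x$. Each hub restricts its vector to each child, rounds it to the child's net, and sends the index to the child's hub. Each leaf transmits the number it receives.
- In $B$, leaf $q$ starts with $G_{q,A}^*Y_q$, or with zero if $|Y_q|>L^C$. Each hub rounds its vector to its own net and sends the index to its parent's hub. The parent adds the two vectors, and the sum lies in the parent's set $\mathcal S_R$.

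There are $O(N)$ roundings, and $\|G\|$ and $1/\sigma$ are polynomially bounded. For large $C'$, rounding changes the decision statistics by $o(1)$ and preserves (7). By Fano's inequality and an outer code, each round delivers $\Omega(m)$ nats.

**Load on the pipes.** Choose each hub uniformly in its rectangle. Route each message first vertically and then horizontally, so that it stays inside the parent rectangle. A link is used only if it lies in the sender's column or the recipient's row. This has probability $O(1/s')$. Summing over the levels, the expected load on each link is $O(L^\eta\log^2L)$ bits per round. Time-sharing over the finitely many hub assignments attains this average.

By (7) and Lemma 6, a round takes $O(L^{3\eta})$ slots. The source and destination are at distance $\asymp L$, so
$$C_T\gtrsim mL^{1-3\eta}\asymp L^{2(\alpha+1)/5-3\eta},\qquad n=2N\asymp L^{(3\alpha-2)/5}.$$
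Since $\eta$ is arbitrary and $\frac{2(\alpha+1)}{3\alpha-2}=1+\frac{4-\alpha}{3\alpha-2}$, the theorem follows. Other values of $n$ are obtained by adding idle nodes. ∎

## 6. Random phases: proof of Theorem 4

Fix $H$ and a signed coordinate direction. Use the ordinary cuts $T_s=\{j:z_j\ge s\}$, and let $H_s$ be the submatrix from $T_s^c$ to $T_s$. By Lemma 5, it suffices to bound $\int\mathbb E_X|H_sX|^2ds$.

Let $H_{s,k}$ keep the entries of $H_s$ with $2^k\le\rho_{ij}<2^{k+1}$. By Cauchy–Schwarz,
$$|H_sX|^2\lesssim\sum_{k\ge0}(k+1)^2|H_{s,k}X|^2.$$

Tile space by cubes $B$ of side $2^k$. Let $G_B$ keep the entries $h_{ji}$ with $i\in B$, $z_j>z_i$ and $2^k\le\rho_{ij}<2^{k+1}$. Each receiver hears $O(1)$ cubes at this scale. Each cube contributes to $H_{s,k}$ only for $s$ in an interval of length $O(2^k)$, and its contribution is a submatrix of $G_B$. Hence
$$\int\mathbb E_X|H_sX|^2ds\lesssim\sum_k(k+1)^22^k\sum_B\|G_B\|^2\sum_{i\in B}P_i .$$
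The right side does not depend on the code.

A matrix with at most $M$ rows and columns, and with independent centred entries of modulus at most $w$, has expected squared norm $O(Mw^2)$ [16, Thm 4.4.5]. Thus $\mathbb E\|G_B\|^2\lesssim2^{k(d-\alpha)}$. The series $\sum_k(k+1)^22^{k(d+1-\alpha)}$ converges for $\alpha>d+1$, which proves the bound.

For sharpness in the plane, we use [7, Theorem 1]. Take $n$ separated unit-power nodes in a square of area $n$, with any permutation traffic. That theorem gives every pair rate $n^{1-\alpha/2-o(1)}$ with probability $1-o(1)$. Pairing grid nodes at distance $\asymp\sqrt n$ gives $\mathbb EC_T\ge n^{(5-\alpha)/2-o(1)}$, which is superlinear for $\alpha<3$.

On the line, let $n-1$ consecutive integer nodes share a message by Lemma 6. Let them beamform to one node at distance $n^{2/\alpha}$. For $1<\alpha<2$ and any phases, this achieves a constant rate. So $C_T\gtrsim n^{2/\alpha}$, which is superlinear. ∎

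## 7. What remains open

Theorem 1 settles the energy question for arbitrary phases on the line and in the plane, including the endpoints. Three boundary cases of the other results are not decided here:

- linear scaling under per-node power at exactly $\alpha=4$ in the plane;
- the case $\gamma=1$ for $d\ge3$;
- random phases at exactly $\alpha=d+1$.

One can also require all gains to be positive reals, as in [2]. Our results narrow this variant but do not settle it. In the plane, use a single hop of §4.2 between two blocks, without imposing (4). With a suitable $\beta\asymp L^{\alpha/2}M^{-3/2}$, the collected signal is a convex combination of the values $U+N_i$, plus noise of variance $O(1)$. The energy is $O(r^{\alpha-2}+L^\alpha/r^4)$. For $r\asymp L^{\alpha/(\alpha+2)}$, this is $o(L)$ whenever $\alpha<(3+\sqrt{17})/2\approx3.56$. The planar threshold for positive gains therefore lies between $(3+\sqrt{17})/2$ and $4$.
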